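\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\hg}{\widehat{g}}
\newcommand{\hu}{\widehat{u}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}

\title{First order methods on deterministic matrices: cutting edges, delocalization, and universality}
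\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It has been conjectured that approximate message passing and related algorithms treat a matrix with generic eigenvectors as if it were orthogonally invariant. We determine exactly which matrices have this property. Let $A$ be a deterministic symmetric $N\times N$ matrix of bounded norm, whose limiting spectral distribution has moments $(m_k)_{k\geq1}$. All centered first order methods with i.i.d.\ side information have the same limit on $A$ as on a Haar rotation of $A$ if and only if
\[
\frac1N\sum_{i,j=1}^N\big((A^k)_{ij}-m_k\delta_{ij}\big)^4\longrightarrow0\qquad\text{for every }k\geq1.
\]
Earlier universality theorems assumed off-diagonal entries of size $N^{-1/2+o(1)}$. The same condition characterizes asymptotic freeness from i.i.d.\ diagonal matrices. The proof attaches a graph to each term of a moment expansion, cancels the terms whose graph has a cutting edge, and bounds the others by a single fourth moment. As an application, we show that the Ising model with couplings $A$ has the free energy of the orthogonally invariant model whenever the inverse temperature times the width of the spectrum is less than one.
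\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many algorithms in high dimensional statistics alternate between multiplying by a large matrix and applying a function to each coordinate. Gradient descent, discretized Langevin dynamics and approximate message passing (AMP) are examples. When the matrix is orthogonally invariant, the coordinates of the iterates have a limiting law, known as the state evolution \cite{RSF,Tak,Fan}. In practice one prefers structured matrices, such as the Walsh--Hadamard or the discrete sine transform, and experiments suggest that the same law governs them. The idea goes back to Marinari, Parisi and Ritort \cite{MPR} and to Parisi and Potters \cite{PP}. Dudeja, Lu and Sen \cite{DLS} conjectured that universality holds as soon as the eigenvectors are generic, and asked for a precise form of this statement.

Throughout the paper, $A=A_N$ is a deterministic real symmetric $N\times N$ matrix with $\sup_N\|A\|<\infty$, whose spectral distribution converges to a measure $\mu$ with moments $m_k$. We write $\hA=O^{\top}AO$, where $O$ is a Haar orthogonal matrix. We also write $\one$ for the vector of ones and $\Pi=I-\frac1N\one\one^\top$.

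\begin{definition}\label{def.method}
Let $v\in\rr^{N\times d}$ have i.i.d.\ rows with finite second moments. Let $f_t:\rr^{t-1}\times\rr^d\to\rr$, for $1\leq t\leq T$, be continuous functions of at most linear growth. The associated \emph{centered first order method} is
\begin{equation}\label{eq.method}
x^t=A\Pi\, f_t(x^1,\dots,x^{t-1},v),\qquad t=1,\dots,T,
\end{equation}
where $f_t$ acts row by row. We say that $A$ is \emph{universal} if, for every such method, the empirical distribution of the rows of $(x^1,\dots,x^T,v)$ converges, in probability and in the Wasserstein distance $W_2$, to the same limit as when $A$ is replaced by $\hA$.
\end{definition}

This is the framework of \cite{CMW}. It contains AMP with deterministic Onsager coefficients. The projection $\Pi$ is needed because the deterministic vector $A\one$ can be anything: for the Walsh--Hadamard matrix it has one nonzero entry.

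Universality was proved in \cite{DLS} for matrices conjugated by random signs, and by Wang, Zhong and Fan \cite{WZF} for matrices conjugated by random signed permutations. The closest result to ours is due to Gorini, Jones, Kunisky and Pesenti \cite{GJKP}, who removed the randomness from the matrix. They treat polynomial methods on $\Pi A\Pi$ when $A$ is orthogonal with entries at most $N^{-1/2+o(1)}$, and they treat more general $A$ under stronger delocalization hypotheses. All these theorems give sufficient conditions at the scale $N^{-1/2+o(1)}$. To our knowledge, no necessary and sufficient condition was known.

Our approach has a parallel in the combinatorics of free cumulants. Perales \cite{Per} studied the anti-commutator by means of the following graph.

\begin{definition}[{\cite{Per,MGP}}]\label{def.graph}
For a partition $\pi$ of $\{1,\dots,2n\}$, the graph $\GG_\pi$ has one vertex for each block of $\pi$ and, for each $k\leq n$, one edge between the blocks of $2k-1$ and $2k$.
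\end{definition}

Every multigraph without isolated vertices has this form. Munoz George and Perales \cite{MGP} used $\GG_\pi$ to compute the second order cumulants of a free commutator. Their key step is that the terms whose graph has a \emph{cutting edge}, an edge whose removal disconnects it, cancel in pairs. A similar cancellation, produced by centering, occurs for first order methods. Here the graphs index the sums
\[
S_{\GG_\pi}(A):=\frac1N\sum_{i}A_{i_1i_2}A_{i_3i_4}\cdots A_{i_{2n-1}i_{2n}},
\]
where $i:\{1,\dots,2n\}\to\{1,\dots,N\}$ runs over the maps that are constant on the blocks of $\pi$. We call a connected graph \emph{bridgeless} if it has no cutting edge.

\begin{definition}\label{def.deloc}
For an $N\times N$ matrix $M$ put $\delta(M):=\big(\frac1N\sum_{i,j}M_{ij}^4\big)^{1/4}$. We say that $A$ is \emph{delocalized} if $\delta(A^k-m_kI)\to0$ for every $k\geq1$.
\end{definition}

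\begin{theorem}\label{thm.main}
The following statements are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $A$ is delocalized.
\item $A$ is universal.
\item $S_\GG(A)-S_\GG(\hA)\to0$ in probability, for every bridgeless graph $\GG$.
\item $A$ is asymptotically free, in expectation, from every diagonal matrix whose entries are i.i.d.\ with a fixed compactly supported law.
\end{enumerate}
\end{theorem}

The limit in (b) is given explicitly in Theorem \ref{thm.se}. For a symmetric orthogonal matrix with $\Tr A=o(N)$, the condition reads simply
\[
\sum_{i,j}A_{ij}^4=o(N).
\]
For instance, let $H_m$ be the orthogonal Walsh--Hadamard matrix of size $m$, and let $K$ be any symmetric orthogonal matrix. Then $H_m\otimes K$ is universal as soon as $m\to\infty$, however slowly. On the other hand, $H_m\otimes I$ is not universal when $m\geq2$ is fixed.

\begin{remark}
Statement (c) concerns the traffic distribution of Male \cite{Male}, restricted to bridgeless graphs. The limits for invariant matrices are described by cactus graphs \cite{PP,CDM}, and (c) corresponds to the factorizing weak cactus property of \cite{GJKP}. That paper establishes the weak cactus property under entrywise hypotheses, and is the closest precedent for our Section \ref{sec.bridgeless}. It also computes the sums with cutting edges for $\Pi A\Pi$. We never estimate those sums, which is why we need no rate of delocalization. Conclusions such as (d) were obtained for flat, Fourier-like matrices in \cite{TCSV,AF}.
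\end{remark}

We give three applications. The first covers the two forms of the problem that appear in \cite{GJKP} and \cite{DLS}.

\begin{proposition}\label{prop.variants}
Let $A$ be delocalized. Replace $A\Pi$ in \eqref{eq.method} either by $\Pi A\Pi$ or by $SAS$, where $S$ is a diagonal matrix of i.i.d.\ uniform signs, independent of $v$. The resulting method has the same limit as the one driven by $\Pi\hA\Pi$, respectively by $\hA$.
\end{proposition}

The second says what ``generic eigenvectors'' means when the eigenvalues are assigned at random.

\begin{proposition}\label{prop.eigenvectors}
Let $Q$ be a deterministic orthogonal matrix. Let $\Lambda$ be diagonal with i.i.d.\ entries, independent of $v$, whose law is compactly supported and not a point mass. Then $Q\Lambda Q^\top$ is universal if and only if $\sum_{i,j}Q_{ij}^4=o(N)$.
\end{proposition}

The third concerns the free energy, the quantity originally considered in \cite{MPR}.

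\begin{proposition}\label{prop.ising}
Let $A$ be delocalized, with spectrum in $[a,b]$, and let $\beta>0$ satisfy $\beta(b-a)<1$. Then
\[
\frac1N\log\sum_{\sigma\in\{\pm1\}^N}\exp\Big(\frac\beta2\,\sigma^\top A\sigma\Big)
\]
converges. Its limit is the limit in probability of the same expression for $\hA$.
\end{proposition}

For the invariant model, this limit is computed at high temperature in \cite{BS,FMWW}. Our results are asymptotic and concern a fixed number of iterations. They do not treat arbitrary deterministic initial vectors, which can be aligned with $A$.

\medskip
\textbf{Organization of the paper.}
Section \ref{sec.prelim} fixes notation and recalls facts about graphs and Haar matrices. Section \ref{sec.bridgeless} contains the fourth moment estimate for bridgeless graphs, and Section \ref{sec.cancel} contains the cancellation of cutting edges. In Section \ref{sec.se} we combine the two to obtain the state evolution. Theorem \ref{thm.main} is proved in Section \ref{sec.proof}, and the three applications in Section \ref{sec.app}.

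\section{Preliminaries}\label{sec.prelim}

\subsection{Notation}
For $x\in\rr^N$ we write $\langle x\rangle=\frac1N\sum_ix_i$ and $\|x\|_N=\langle x^2\rangle^{1/2}$. Products and functions of vectors are taken entrywise. For matrices, $\|\cdot\|$ is the operator norm, $\|\cdot\|_{HS}$ is the Hilbert--Schmidt norm, and $\circ$ is the entrywise product. The function $\delta$ is a norm, and $\delta(M)\leq\|M\|$. If $A$ is delocalized, then $\delta(p(A)-\mu(p)I)\to0$ for every polynomial $p$, where $\mu(p)=\int p\,d\mu$.

All statements remain valid when $N$ runs through a subsequence. Suppose that $A$ is random, independent of the other data, and that the limits in Definition \ref{def.deloc} hold in probability. Then every subsequence has a further subsequence along which they all hold almost surely. Consequently our convergence results apply to such $A$ as well.

\subsection{Graphs}
Graphs are finite and connected, and may have loops and multiple edges. A \emph{labelled graph} has an orientation and a real $N\times N$ matrix $M_e$ on each edge $e=(e_-,e_+)$. Reversing an edge transposes its label. Given a root vertex $o$, define $z_\GG\in\rr^N$ by
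\[
z_\GG(i):=\sum_{\substack{x:V(\GG)\to\{1,\dots,N\}\\ x(o)=i}}\ \prod_{e}M_e\big(x(e_-),x(e_+)\big).
\]
The average $\langle z_\GG\rangle$ does not depend on the root. It equals $S_\GG(A)$ when every label is $A$.

A \emph{block} is a bridgeless graph with at least two vertices and no loops that stays connected after deleting any one vertex. A bridgeless graph with at least one edge is of one of three types:
\begin{enumerate}[label=(T\arabic*)]
\item a single loop;\label{T1}
\item a block;\label{T2}
\item the union of two bridgeless graphs, each having an edge, with exactly one common vertex.\label{T3}
\end{enumerate}
We need the following classical ordering of a block.

\begin{theorem}[\cite{LEC}]\label{thm.st}
Let $o$ and $t$ be adjacent vertices of a block. The vertices can be ordered so that $o$ is first, $t$ is last, and every other vertex has both an earlier and a later neighbor.
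\end{theorem}

\subsection{Haar matrices}
The matrix $\hA$ is asymptotically free from any independent matrix of bounded norm with a limiting distribution \cite{CS}. We also use the standard conditioning property of $O$, see \cite{RSF,Tak,Fan}. Suppose that vectors $Ox$ or $O^\top y$ are revealed one at a time, where each $x$ or $y$ is determined by what was revealed before and by data independent of $O$. If the information revealed is $OX=Y$, then $O$ is conditionally uniform among the orthogonal matrices satisfying $OX=Y$.

\begin{lemma}\label{lem.haar.deloc}
The matrix $\hA$ is delocalized in probability.
\end{lemma}
\begin{proof}
Let $B=A^k-m_kI$, and let $o_1,\dots,o_N$ be the columns of $O$. For $i\neq j$, given $o_i$, the vector $o_j$ is uniform on the unit sphere of $o_i^\perp$. Hence $\EE(o_i^\top Bo_j)^4\leq3\|B\|^4/(N-1)^2$. The variables $o_i^\top Bo_i$ are bounded and identically distributed, and they tend to $0$ in probability because $\Tr B=o(N)$. Thus $\EE\,\delta(O^\top BO)^4\to0$.
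\end{proof}

\section{Graphs without cutting edges}\label{sec.bridgeless}

In this section we show that one fourth moment controls all bridgeless graphs. Following Mingo and Speicher \cite{MS}, we first write a graph sum as a product of operators.

\begin{notation}\label{not.circuit}
Let $\HH$ be a labelled block with root $o$. Choose an edge at $o$, detach that end from $o$, and attach it to a new vertex $t$. Call the result $\HH'$. Adding an edge $ot$ to $\HH'$ gives a subdivision of $\HH$, so Theorem \ref{thm.st} orders the vertices of $\HH'$ from $o$ to $t$. Orient every edge from its earlier end to its later end.

Give each edge its own copy of $\rr^N$, which we call a \emph{register}. Give $o$ one incoming register and $t$ one outgoing register. Now visit the vertices in order, and at each vertex do the following.
\begin{enumerate}
\item[1.] Apply the map $\mathbf e_x\mapsto\sum_yM_e(x,y)\mathbf e_y$ to the register of each incoming edge $e$.
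\item[2.] Send the vector $\mathbf e_x\otimes\dots\otimes\mathbf e_x$ of the incoming registers to the vector $\mathbf e_x\otimes\dots\otimes\mathbf e_x$ of the outgoing registers, and send all other basis vectors to $0$.
\end{enumerate}
The composition is a map $L:\rr^N\to\rr^N$ with $z_\HH(i)=L_{ii}$. Each vertex has an incoming and an outgoing register, so the map in step 2 is a contraction.
\end{notation}

\begin{proposition}[\cite{MS}]\label{prop.MS}
If $\GG$ is bridgeless, then $|z_\GG(i)|\leq\prod_e\|M_e\|$ for all $i$.
\end{proposition}
\begin{proof}
We use induction on the number of edges. Type \ref{T1} is clear, and type \ref{T2} follows from Notation \ref{not.circuit}. In type \ref{T3}, write $\GG=\GG_1\cup\GG_2$ with the root in $\GG_1$, and root $\GG_2$ at the common vertex $r$. Then $\GG_2$ acts as a diagonal matrix with entries $z_{\GG_2}$ placed at $r$. Absorb this matrix into the label of an edge of $\GG_1$ at $r$.
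\end{proof}

The next estimate gains a small factor at the first vertex where two registers meet.

\begin{proposition}\label{prop.key}
Let $\HH$ be a block in which every vertex other than the root has degree at least $3$. If all labels are contractions, then
\[
\|z_\HH\|_N\leq\max_e\delta(M_e).
\]
\end{proposition}
\begin{proof}
Write $\delta\leq1$ for the maximum. We begin with an observation. Let $R$ be a map from $\rr^N$ to a tensor product of registers, obtained from the identity by two kinds of operations: copying one register through $\mathbf e_x\mapsto\mathbf e_x\otimes\dots\otimes\mathbf e_x$, and applying a contraction to one register. For a register $f$, let $\rho_f$ be the partial trace of $RR^\top$ over all the other registers. Then
\begin{equation}\label{eq.marginal}
0\leq\rho_f\leq I.
\end{equation}
Indeed, this holds for $R=I$. An operation on another register can only decrease $\rho_f$. A contraction $M$ on $f$ replaces $\rho_f$ by $M\rho_fM^\top$. Making two or more copies of $f$ gives each copy the diagonal part of $\rho_f$.

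Some vertex of $\HH'$ has at least two incoming edges. Otherwise $\HH'$ would be a tree whose only sink is $t$, hence a path, and this contradicts the assumption on the degrees. Let $r$ be the first such vertex. Every vertex before $r$, other than $o$, has one incoming edge and therefore at least two outgoing edges.

Choose two edges $e,e'$ entering $r$, with tails $u$ and $u'$, where $u$ is not later than $u'$. Let $\mathcal U$ consist of $u$, $u'$ and all their ancestors. Define $L_0$ as follows: visit the vertices of $\mathcal U$, apply the labels of $e$ and $e'$, and merge these two registers through $\mathbf e_x\otimes\mathbf e_y\mapsto\delta_{xy}\mathbf e_x$. Operations on disjoint registers commute, so $L=L_1L_0$ for a contraction $L_1$. Therefore
\[
N\|z_\HH\|_N^2\leq\|L\|_{HS}^2\leq\|L_0\|_{HS}^2,
\]
and it suffices to prove that $\|L_0\|_{HS}^2\leq N\delta^2$.

\emph{Case 1: $u=u'$.} Copying a register into $e$ and $e'$, applying the labels and merging has the same effect as applying $M_e\circ M_{e'}$ to a single copy. The operations that precede this are of the kind covered by \eqref{eq.marginal}. Hence, by the Cauchy--Schwarz inequality,
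\[
\|L_0\|_{HS}^2\leq\|M_e\circ M_{e'}\|_{HS}^2\leq N\delta^4\leq N\delta^2.
\]

\emph{Case 2: $u\neq u'$.} Now $u'\neq o$, so $u'$ has an outgoing edge $f\neq e'$. Since $u'$ is the last vertex of $\mathcal U$, and $e$ does not start at $u'$, the map $L_0$ leaves the register $f$ untouched after creating it. Let $R$ be the map that visits the vertices of $\mathcal U$, without creating the register $e'$, and then applies the label of $e$. The register $f$ records the index of $u'$. Thus $L_0$ is $R$ followed by multiplication by $M_{e'}(x,y)$, where $x$ and $y$ are the indices in the registers $f$ and $e$.

Let $q(x,y)$ be the sum of the squares of the entries of $R$, over the rows in which these two indices are $x$ and $y$. By \eqref{eq.marginal} we have $\sum_yq(x,y)=\rho_f(x,x)\leq1$. In particular $\sum_{x,y}q(x,y)^2\leq N$, and so
\[
\|L_0\|_{HS}^2=\sum_{x,y}M_{e'}(x,y)^2q(x,y)\leq(N\delta^4)^{1/2}N^{1/2}=N\delta^2.\qedhere
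\]
\end{proof}

\begin{proposition}\label{prop.limit}
Let $\GG$ be a rooted bridgeless graph whose labels are $p_e(A)$, for fixed polynomials $p_e$. There is a constant $c_\GG$, depending only on the rooted graph, the polynomials and $\mu$, such that
\[
\|z_\GG-c_\GG\one\|_N\to0
\]
for every delocalized $A$ with limiting distribution $\mu$.
\end{proposition}
\begin{proof}
We use induction on the number of edges. If there are none, then $z_\GG=\one$. In type \ref{T1}, the vector $z_\GG$ is the diagonal of $p(A)$, and delocalization gives $c_\GG=\mu(p)$.

In type \ref{T3}, keep the notation of the proof of Proposition \ref{prop.MS}, and put $d=z_{\GG_2}-c_{\GG_2}\one$. This vector has bounded entries, and $\|d\|_N\to0$ by induction. We have $z_\GG=c_{\GG_2}z_{\GG_1}+z'$, where $z'$ is the sum for $\GG_1$ with the weight $d$ at $r$. Now $\|z'\|_N^2$ is the average for two copies of this weighted graph, glued at their roots. Root the glued graph at the first copy of $r$, and absorb the second weight into an edge. Proposition \ref{prop.MS} then gives $\|z'\|_N^2\leq C\langle|d|\rangle\to0$. Thus we may take $c_\GG=c_{\GG_1}c_{\GG_2}$.

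In type \ref{T2}, suppose first that some vertex other than the root has degree $2$. Summing over its index replaces its two edges by one edge, labelled by the product of the two polynomials, and the induction hypothesis applies. If there is no such vertex, write each label as $\mu(p_e)I+(p_e(A)-\mu(p_e)I)$ and expand. A label $I$ contracts its edge, which leaves a bridgeless graph with fewer edges. In the only remaining term all labels are centered. That term tends to $0$ by Proposition \ref{prop.key}.

None of these reductions depends on $A$, so neither does $c_\GG$.
\end{proof}

\section{Cancellation of cutting edges}\label{sec.cancel}

Let $w$ be a standard Gaussian vector in $\rr^N$. In this section $\EE$ denotes the expectation over $w$. The moments of a polynomial iteration started from $w$ involve graphs with cutting edges, and the sums of such graphs can diverge. We remove all of them by centering every coordinate before each multiplication.

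\subsection{Marked trees}

\begin{definition}
A \emph{marked tree} is a finite rooted tree $T$, with a polynomial $p_e$ on each edge and finitely many marks on each vertex. Let $T_e$ be the subtree hanging below the edge $e$. If the root has $m$ marks, we define recursively the random vector
\[
Y_T:=w^m\prod_{e\text{ at the root}}p_e(A)\big(Y_{T_e}-\EE Y_{T_e}\big).
\]
A \emph{tree polynomial} is a finite linear combination of such vectors, with coefficients that do not depend on $N$ or $A$.
\end{definition}

Gluing trees at their roots shows that tree polynomials are closed under entrywise products. They are also closed under $Y\mapsto p(A)(Y-\EE Y)$.

Given a pairing $\rho$ of the marks of $T$, let $\GG_\rho$ be the labelled graph obtained by identifying vertices that carry paired marks. It is the graph of Definition \ref{def.graph} for the induced partition of the ends of the edges. An edge $e$ is a cutting edge of $\GG_\rho$ exactly when $\rho$ pairs the marks of $T_e$ among themselves.

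\begin{proposition}\label{prop.cancel}
For every marked tree $T$,
\[
\EE Y_T=\sum_{\rho:\ \GG_\rho\text{ bridgeless}}z_{\GG_\rho}.
\]
\end{proposition}
\begin{proof}
Expand every difference in the definition of $Y_T$. This gives $Y_T=\sum_F(-1)^{|F|}Y_T^F$, where $F$ runs over the sets of edges of $T$, and in $Y_T^F$ an expectation is taken below each edge of $F$. To compute $\EE Y_T^F$, we may give an independent copy of $w$ to each component of $T\setminus F$. By Wick's formula, $\EE Y_T^F$ is the sum of $z_{\GG_\rho}$ over the pairings $\rho$ that do not join different components. These are the pairings for which every edge of $F$ is a cutting edge of $\GG_\rho$. Hence
\[
\EE Y_T=\sum_\rho z_{\GG_\rho}\sum_{F\subset\{\text{cutting edges of }\GG_\rho\}}(-1)^{|F|}.
\]
If $\GG_\rho$ has a cutting edge, then adding that edge to $F$, or removing it from $F$, pairs the terms of the inner sum with opposite signs. Otherwise the inner sum equals $1$.
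\end{proof}

\begin{corollary}\label{cor.tree}
For every tree polynomial $Y$ there is a constant $c(Y)$, depending on $A$ only through $\mu$, such that for every delocalized $A$,
\[
\|\EE Y-c(Y)\one\|_N\to0\qquad\text{and}\qquad\langle Y\rangle\to c(Y)\quad\text{in probability}.
\]
\end{corollary}
\begin{proof}
We may assume $Y=Y_T$. The first limit follows from Propositions \ref{prop.cancel} and \ref{prop.limit}. For the second, it suffices to show that $\operatorname{Var}\langle Y\rangle\to0$.

Apply the proof of Proposition \ref{prop.cancel} to two copies of $T$, whose roots have indices $i$ and $j$. Then $\operatorname{Cov}(Y_i,Y_j)$ is a sum over the pairings of all the marks such that some pair joins the two copies, and no subtree $T_e$ has its marks paired among themselves. Fix $i$, and join the two roots by a new edge labelled by the contraction $N^{-1/2}\mathbf e_i\one^\top$. The graph of each of these pairings is now bridgeless. Proposition \ref{prop.MS} gives
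\[
N^{-1/2}\Big|\sum_j\operatorname{Cov}(Y_i,Y_j)\Big|\leq C,
\]
uniformly in $i$. Therefore $\operatorname{Var}\langle Y\rangle\leq CN^{-1/2}$.
\end{proof}

\subsection{A small example}
Take $Y=(A(w^2-\one))^2$. The tree has two edges at the root and two marks on each leaf, so there are three pairings. The pairing that stays inside the leaves gives a path, whose sum is $(A\one)_i^2$. For the Walsh--Hadamard matrix this equals $N$ at $i=1$. This is the term that cancels. Each of the other two pairings gives a cycle of length two, and so $\EE Y_i=2(A^2)_{ii}$.

\section{State evolution}\label{sec.se}

We now identify the constants $c(Y)$ and pass from polynomials to continuous functions. Arranging the iterates so that they become independent Gaussians is the method of \cite{RSF,Tak}, and polynomial approximation is used in this context in \cite{DLS,WZF}.

\subsection{The limiting space}
Let $p_k$, for $0\leq k<|\supp\mu|$, be the orthonormal polynomials of $\mu$, with $p_0=1$. The index $k$ will always lie in this range. By a \emph{Hermite monomial} we mean a finite product of normalized Hermite polynomials in distinct independent standard Gaussian variables.

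\begin{definition}
Start with a standard Gaussian variable $W$ and $\TT_0=\emptyset$. Given $\TT_n$, take a further independent standard Gaussian $G_{\tau,k}$ for each $\tau\in\TT_n$ and $k\geq1$, keeping those already chosen. Let $\TT_{n+1}$ be the set of Hermite monomials in $W$ and these variables, excluding $1$ and the $G_{\tau,k}$ themselves. Put $\TT=\bigcup_n\TT_n$. For $\tau\in\TT$, write $G_{\tau,0}$ for the monomial $\tau$, regarded as a random variable.
\end{definition}

By construction, $1$ and the variables $G_{\tau,k}$ with $k\geq0$ are exactly all the Hermite monomials. They form a linear basis of the polynomials in our Gaussian variables, and an orthonormal basis of their $L^2$ space. Define an operator on this space by
\[
\sA1=0,\qquad\sA G_{\tau,k}=\sum_l\mu(xp_kp_l)\,G_{\tau,l}.
\]
For each $\tau$, this is multiplication by $x$ on a copy of $L^2(\mu)$. Thus $\sA$ is bounded and self-adjoint. It maps polynomials to polynomials, and its range consists of variables of mean zero.

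Next we define the corresponding vectors. For a polynomial $P$, let $P^N\in\rr^N$ be obtained by substituting $w$ for $W$, and $g_{\tau,k}$ for $G_{\tau,k}$ with $k\geq1$. The vectors $g_{\tau,k}$ are given recursively by
\begin{equation}\label{eq.g}
g_{\tau,k}:=p_k(A)\big(\tau^N-\EE\tau^N\big),\qquad k\geq0.
\end{equation}
Every $P^N$ is a tree polynomial.

\begin{proposition}\label{prop.gauss}
Let $A$ be delocalized and let $P$ be a polynomial. Then, in probability,
\[
\langle P^N\rangle\to\EE P\qquad\text{and}\qquad\|A\Pi P^N-(\sA P)^N\|_N\to0.
\]
\end{proposition}

By Corollary \ref{cor.tree}, we are free to compute $c(P^N)$ with a matrix of our choice. We choose $\hA=O^\top\Lambda O$, where $\Lambda$ is a deterministic diagonal matrix with entries in $\supp\mu$ and limiting distribution $\mu$.

Fix distinct $\tau_1,\dots,\tau_m\in\TT$ and an index $K$, such that $\tau_a$ involves only $W$ and the variables $G_{\tau_b,k}$ with $b<a$ and $1\leq k\leq K$. Every polynomial is a polynomial in the variables of such a list. Define the uncentered vectors
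\[
\hu_a:=\tau_a(w,\hg),\qquad\hg_{a,k}:=p_k(\hA)\hu_a,\qquad0\leq k\leq K.
\]

\begin{lemma}\label{lem.haar}
For every polynomial $P$ in the variables of the list, $\langle P(w,\hg)\rangle\to\EE P$ in probability.
\end{lemma}
\begin{proof}
We add the vectors $\hg_{a,k}$ for one value of $a$ at a time. For polynomials in $W$ alone, the claim is the law of large numbers.

Let $X$ be the matrix with columns $\hg_{b,k}$, for $b<a$ and $0\leq k\leq K$, and let $Y=OX$. Condition on $w$, $X$ and $Y$, which determine $\hu_a$. By the induction hypothesis, the Gram matrix of $(X,\hu_a)$, divided by $N$, tends to the identity. By the conditioning property, $O\hu_a$ is the sum of a vanishing linear combination of the columns of $Y$ and a uniformly oriented vector orthogonal to them. Hence $\|O\hu_a-\xi\|_N\to0$, for a standard Gaussian vector $\xi$ independent of $Y$.

Put $y_k=p_k(\Lambda)O\hu_a$, so that $\|y_k-p_k(\Lambda)\xi\|_N\to0$. Since $\mu(p_kp_l)=\delta_{kl}$, the Gram matrix of $(Y,y_0,\dots,y_K)$, divided by $N$, also tends to the identity.

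Now condition on $y_0$ as well. This determines $y_1,\dots,y_K$, and $\hg_{a,k}=O^\top y_k$. Decompose these $y_k$ into their components inside and orthogonal to the span of $(Y,y_0)$. The conditioning property gives
\[
(\hg_{a,1},\dots,\hg_{a,K})=ZM+(X,\hu_a)M',
\]
where $Z$ is an $N\times K$ standard Gaussian matrix independent of the conditioning, and the matrices $M$, $M'$ of fixed size satisfy $M\to I$ and $M'\to0$ in probability. All empirical moments of $(w,X,\hu_a)$ converge. The law of large numbers for the rows of $Z$ completes the induction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.gauss}]
Form the vectors \eqref{eq.g} with the matrix $\hA$, the expectations being over $w$ only. By Lemma \ref{lem.haar.deloc}, Corollary \ref{cor.tree} applies to them. We show by induction on $a$ that $\|g_{\tau_a,k}-\hg_{a,k}\|_N\to0$ in probability.

Suppose this holds for all $b<a$. Both families have empirical moments of every order that are bounded in probability. By H\"older's inequality, $\|P^N-P(w,\hg)\|_N\to0$ for every polynomial $P$ in these variables. Lemma \ref{lem.haar} then gives $c(P^N)=\EE P$. In particular $c(\tau_a^N)=0$, and so $\|\EE\tau_a^N\|_N\to0$. Since $p_k(\hA)$ is bounded, the claim follows for $a$. The same reasoning now gives $c(P^N)=\EE P$ for all $P$, which proves the first assertion for every delocalized $A$.

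For the second assertion, it suffices to take $P$ in our basis. The case $P=1$ is clear. For $k\geq0$ we have $\|(G_{\tau,k})^N-g_{\tau,k}\|_N\to0$ and $\langle g_{\tau,k}\rangle\to0$, so we may replace $A\Pi(G_{\tau,k})^N$ by $Ag_{\tau,k}$. Moreover,
\[
Ag_{\tau,k}=\sum_l\mu(xp_kp_l)\,g_{\tau,l}+q(A)g_{\tau,0},
\]
where the polynomial $q$ vanishes on $\supp\mu$. The square $(q(A)g_{\tau,0})^2$ is a tree polynomial. It is identically zero for the matrix $O^\top\Lambda O$, so its constant in Corollary \ref{cor.tree} is zero. Hence $\|q(A)g_{\tau,0}\|_N\to0$.
\end{proof}

\subsection{Continuous nonlinearities}
Assume that $A$ is delocalized. For random vectors $x=x_N$ and a variable $X\in L^2$, we write $x\sim X$ if for every $\varepsilon>0$ there is a polynomial $P$ such that
\[
\|X-P\|_{L^2}\leq\varepsilon\qquad\text{and}\qquad\mathbb P(\|x-P^N\|_N>2\varepsilon)\to0.
\]

\begin{lemma}\label{lem.rules}
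Suppose that $x_j\sim X_j$ for $j=1,\dots,r$.
\begin{enumerate}[label=(R\arabic*)]
\item The empirical distribution of the rows of $(x_1,\dots,x_r)$ converges to the law of $(X_1,\dots,X_r)$, in $W_2$ and in probability.\label{R1}
\item If $f$ is continuous with linear growth, then $f(x_1,\dots,x_r)\sim f(X_1,\dots,X_r)$.\label{R2}
\item $A\Pi x_1\sim\sA X_1$. If $\EE X_1=0$, then also $Ax_1\sim\sA X_1$.\label{R3}
\item If $\phi(W)\in L^2$, then $\phi(w)\sim\phi(W)$.\label{R4}
\end{enumerate}
\end{lemma}
\begin{proof}
A Gaussian law is determined by its moments. By Proposition \ref{prop.gauss}, the empirical distribution of finitely many of the vectors $w$ and $g_{\tau,k}$, $k\geq1$, therefore converges weakly, together with all its moments. This proves \ref{R1} when $x_j=P_j^N$. The general case follows from the triangle inequality.

For \ref{R2}, choose a polynomial $P$ close to $f(X_1,\dots,X_r)$ in $L^2$, and apply \ref{R1} to $(x_1,\dots,x_r,P^N)$. The function $(f(x)-p)^2$ is continuous with quadratic growth, so its empirical average converges.

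Statement \ref{R3} follows from Proposition \ref{prop.gauss}, the boundedness of $A\Pi$ and $\sA$, and the limit $\langle x_1\rangle\to\EE X_1$. For \ref{R4}, approximate $\phi$ by a polynomial and use the law of large numbers.
\end{proof}

Every probability measure on $\rr^d$ is the law of $V=\phi(W)$ for some measurable $\phi$. We may thus assume that $v=\phi(w)$ in Definition \ref{def.method}. Induction on $t$ and Lemma \ref{lem.rules} give the following theorem.

\begin{theorem}\label{thm.se}
Let $A$ be delocalized. For every centered first order method, the empirical distribution of the rows of $(x^1,\dots,x^T,v)$ converges, in $W_2$ and in probability, to the law of $(X_1,\dots,X_T,V)$, where
\[
X_t=\sA\,f_t(X_1,\dots,X_{t-1},V).
\]
\end{theorem}

\section{Proof of the main theorem}\label{sec.proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Assume (a). By Lemma \ref{lem.haar.deloc}, both $A$ and $\hA$ are delocalized, with the same $\mu$. Theorem \ref{thm.se} gives (b), and Proposition \ref{prop.limit} gives (c).

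To obtain (d), let $D$ be a diagonal matrix as in the statement, and let $q_j$, $r_j$ be polynomials. Expand
\[
\tfrac1N\,\EE\Tr\big(q_1(D)r_1(A)\cdots q_n(D)r_n(A)\big)
\]
in the classical cumulants of the entries of $D$. The result is a linear combination of averages $\langle z_\GG\rangle$, where $\GG$ runs over the quotients of a cycle of length $n$, and the coefficients do not depend on $A$ or $N$. These graphs are bridgeless. By Propositions \ref{prop.MS} and \ref{prop.limit}, the limit is the same as for $\hA$, which is asymptotically free from $D$.

Assume (c). The quantity $\delta(A^k-m_kI)^4$ is a fixed linear combination of sums $S_\GG(A)$. One of the graphs consists of four paths of length $k$ with common endpoints. The others are bouquets of at most three cycles of length $k$. All are bridgeless, so (a) follows from Lemma \ref{lem.haar.deloc}.

For the last two implications, put $p(x)=x^k-m_k$ and $B=p(A)$, and let $S$ be a diagonal matrix of i.i.d.\ uniform signs. Then
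\begin{align}
\EE\Tr(SB)^2&=\sum_iB_{ii}^2,\label{eq.two}\\
\EE\Tr(SB)^4&=\sum_{i,j}B_{ij}^4+2\sum_{i,j}B_{ii}B_{jj}B_{ij}^2-2\sum_iB_{ii}^4.\label{eq.four}
\end{align}
The last two sums in \eqref{eq.four} are each at most $\|B\|^2\sum_iB_{ii}^2$ in absolute value. Hence, if \eqref{eq.two} and \eqref{eq.four} are both $o(N)$, then $\delta(B)\to0$. Freeness makes both of them $o(N)$, so (d) implies (a).

Finally, assume (b). Take $v=(s,y)$, where $s$ is the diagonal of $S$ and $y$ is an independent standard Gaussian vector. Multiplication by $s$ is given by a continuous function of linear growth, if we first truncate $s$ to $[-1,1]$. So $(S\,p(A\Pi))^ny$ is such a function of $v$ and of the iterates of a centered first order method. By (b), the quantity $\frac1Ny^\top(S\,p(A\Pi))^ny$ has the same limit for $A$ as for $\hA$.

The matrix in this quadratic form is independent of $y$. It differs from $(SB)^n$ by a matrix of bounded rank and norm. The quantity therefore equals $\frac1N\Tr(SB)^n+o(1)$ in probability. For $\hA$ the limit is $0$, by freeness. Since normalized traces are bounded, \eqref{eq.two} and \eqref{eq.four} are $o(N)$, and (a) follows.
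\end{proof}

\section{Applications}\label{sec.app}

\subsection{Projections and random signs}

\begin{proof}[Proof of Proposition \ref{prop.variants}]
If $x\sim X$, then $\Pi A\Pi x\sim\sA X$, because $\sA X$ has mean zero. So the method driven by $\Pi A\Pi$ has the limit described in Theorem \ref{thm.se}, and the same is true for $\Pi\hA\Pi$.

For $SAS$, include the vector $s$ of signs in the side information, and put $y^t=sx^t$. Then $y^t=Ah^t$, where $h^t=s\,f_t(sy^1,\dots,sy^{t-1},v)$. Suppose that $y^r\sim Y_r$ for all $r<t$. By \ref{R2}, we have $h^t\sim H_t$ for some $H_t$. Replacing $s$ by $-s$ leaves every $x^r$ unchanged and reverses the sign of $h^t$. Thus $\langle h^t\rangle$ has a symmetric law, and its limit $\EE H_t$ is zero. By \ref{R3}, $y^t\sim\sA H_t$. The limit of the method consequently depends on $A$ only through $\mu$. It remains to note that $S\hA S$ has the law of $\hA$.
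\end{proof}

\subsection{Generic eigenvectors}

\begin{proof}[Proof of Proposition \ref{prop.eigenvectors}]
Let $A=Q\Lambda Q^\top$ and $B=A^k-m_kI$. Then $B_{ij}=\sum_lQ_{il}Q_{jl}\xi_l$, where the $\xi_l$ are i.i.d., centered and bounded. The matrix $R=Q\circ Q$ is doubly stochastic, so $\|R\|\leq1$. Hence
\[
\EE\sum_{i,j}B_{ij}^4\leq C\sum_{i,j}\Big(\sum_lQ_{il}^2Q_{jl}^2\Big)^2=C\|RR^\top\|_{HS}^2\leq C\sum_{i,l}Q_{il}^4.
\]
If the last sum is $o(N)$, then $A$ is delocalized in probability, and so it is universal.

Conversely, suppose that $A$ is universal. The argument at the end of Section \ref{sec.proof}, with $k=1$, gives $\EE\sum_iB_{ii}^2=o(N)$. This expectation equals $\operatorname{Var}(\Lambda_{11})\sum_{i,l}Q_{il}^4$.
\end{proof}

\subsection{Free energy}
We use the log-concave representation of the Ising model from \cite{BB}. A dynamical route to the free energy of the invariant model is taken in \cite{FMWW}. We also need the following bound.

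\begin{theorem}[{\cite[Theorem 1]{Dal}}]\label{thm.ula}
Let $\nu\propto e^{-\Psi}$ be a probability measure on $\rr^N$ with $\eta I\leq\nabla^2\Psi\leq I$, where $\eta>0$. Let $0<h\leq1$, and put $y^{t+1}=y^t-h\nabla\Psi(y^t)+\sqrt{2h}\,\xi^t$, where the $\xi^t$ are independent standard Gaussian vectors. If $\nu_t$ is the law of $y^t$, then
\[
W_2(\nu_t,\nu)\leq(1-\eta h)^tW_2(\nu_0,\nu)+2\eta^{-1}\sqrt{hN}.
\]
\end{theorem}

\begin{proof}[Proof of Proposition \ref{prop.ising}]
Put $B=(\beta(A-aI))^{1/2}$ and $\eta=1-\beta(b-a)>0$. For a standard Gaussian vector $y$ and $0\leq\theta\leq1$, define
\[
F_N(\theta)=\frac1N\log\EE\prod_i\cosh(\theta By)_i.
\]
The expression in the proposition equals $\log2+\beta a/2+F_N(1)$. Let $\nu\propto e^{-\Psi}$, where
\[
\Psi(y)=\tfrac12|y|^2-\sum_i\log\cosh(\theta By)_i.
\]
Then $\eta I\leq\nabla^2\Psi\leq I$. Since $\nu$ is also symmetric, $\int\|y\|_N^2\,d\nu\leq1/\eta$. Differentiating $F_N$ and integrating by parts gives
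\[
|F_N'(\theta)|\leq\frac1\eta,\qquad\theta F_N'(\theta)=\int\|y\|_N^2\,d\nu-1.
\]
By dominated convergence, it suffices to prove that $\int\|y\|_N^2\,d\nu$ has a limit that depends on $A$ only through $\mu$.

Start the recursion of Theorem \ref{thm.ula} at $y^0=0$. It reads
\[
y^{t+1}=(1-h)y^t+h\theta B\tanh(\theta By^t)+\sqrt{2h}\,\xi^t.
\]
Taking $h$ small and then $t$ large, that theorem makes $\EE\|y^t\|_N^2$ as close as we wish to $\int\|y\|_N^2\,d\nu$, uniformly in $N$. So we may fix $h$ and $t$, and regard the vectors $\xi^r$ as side information.

If $x\sim X$ and $\EE X=0$, then \ref{R3} gives $p(A)x\sim p(\sA)X$ for every polynomial $p$. By uniform approximation on $[a,b]$, we get $Bx\sim(\beta(\sA-a))^{1/2}X$, where $\sA$ is restricted to the variables of mean zero. Every vector in the recursion is an odd function of the $\xi^r$, so its empirical mean can only converge to $0$. By induction, $y^t\sim Y_t$, where $Y_t$ depends on $A$ only through $\mu$. Since $\|y^t\|_N\leq C\sum_{r<t}\|\xi^r\|_N$, the variables $\|y^t\|_N^2$ are uniformly integrable. Hence $\EE\|y^t\|_N^2\to\EE Y_t^2$. By Lemma \ref{lem.haar.deloc}, the same conclusion holds for $\hA$.
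\end{proof}

In particular, the sine model of \cite{MPR}, with couplings $A_{ij}=\frac2{\sqrt{2N+1}}\sin\frac{2\pi ij}{2N+1}$, has the free energy of the random orthogonal model for $0<\beta<1/2$. So does every symmetric orthogonal matrix with $\sum_{i,j}A_{ij}^4=o(N)$.

\end{document}
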